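\documentclass[12pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hatE}{\widehat{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
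\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\title[A short proof of the growth formula at inert primes]{A short proof of the growth formula for Tate--Shafarevich groups over anticyclotomic $\Zp$-extensions at inert supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve, $p$ an odd prime of good reduction with $a_p(E)=0$, and $K$ an imaginary quadratic field of class number prime to $p$ in which $p$ is inert. When both anticyclotomic signed Selmer groups are cotorsion, I\c{s}{\i}k and Lei bounded the Mordell--Weil ranks of $E$ along the tower and determined the growth of its $p$-primary Tate--Shafarevich groups. We give a short proof of their theorem. The kernel of the map between the dual Selmer groups of two consecutive layers is identified with $W/\Phi_nW$, where $\Phi_n$ is a cyclotomic polynomial and $W$ is a torsion Iwasawa module with known characteristic ideal. We also prove the local input, Rubin's signed decomposition, from local duality and a ramification computation.
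\end{abstract}

\maketitle

\section{Introduction}

Let $E/\QQ$ be an elliptic curve with good reduction at an odd prime $p$. How the $p$-primary Tate--Shafarevich group of $E$ grows in a $\Zp$-extension is a question that goes back to Mazur \cite{Maz72}. If $p$ is ordinary and the Selmer group is cotorsion, the control theorem gives an answer of the same shape as Iwasawa's class number formula; see \cite[Theorem 1.10]{Gre99}.

At a supersingular prime the control theorem fails, and the formula acquires an extra term that depends on the parity of the layer. For the cyclotomic tower and $a_p(E)=0$, this term appears in the work of Kurihara \cite{Kur02} and Pollack \cite{Pol05}, which Iovita and Pollack \cite{IP06} extended to other towers. Kobayashi \cite{Kob03} expressed the remaining terms through the Iwasawa invariants of his signed Selmer groups. His method combines Coleman maps, the fine Selmer group and the invariants now called Kobayashi ranks. It has since been adapted to many settings, for instance in \cite{LLM23,IL25,FL26,KM26}.

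I\c{s}{\i}k and Lei \cite{IL24} carried this method over to the anticyclotomic tower at an inert prime. The relevant Iwasawa modules then have rank two. Their proof develops Kobayashi ranks for a special class of $2\times2$ matrices, constructs global cohomology classes whose Coleman matrices belong to this class, and then corrects for the choice of classes. It also relies on Rubin's conjecture on local units \cite{Rub87}, proved by Burungale, Kobayashi and Ota \cite{BKO21} for $p\ge5$ and by Yan and Zhu \cite{YZ24} for $p=3$. The purpose of this article is to prove the theorem of I\c{s}{\i}k and Lei directly, using only textbook results.

\subsection{Statement of the main theorem}
Throughout, $a_p(E)=0$, and $K$ is an imaginary quadratic field in which $p$ is inert and whose class number is prime to $p$. Let $K_\infty=\bigcup K_n$ be its anticyclotomic $\Zp$-extension, with $[K_n:K]=p^n$. Put $\Gamma=\Gal(K_\infty/K)$, $\Gamma_n=\Gal(K_\infty/K_n)$ and $G_n=\Gamma/\Gamma_n$. A topological generator $\gamma=1+X$ of $\Gamma$ identifies $\Lambda=\Zp[[\Gamma]]$ with $\Zp[[X]]$. We write $M^\vee$ for the Pontryagin dual of $M$, and set
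\[
\phi(p^n)=p^n-p^{n-1},\qquad s_n=\sum_{j=1}^n(-1)^{n-j}p^j .
\]
The signed Selmer groups $\Sel^\pm(E/K_\infty)$ are those of \cite{IL24}; see Definition~\ref{def:selmer}.

\begin{thmx}[I\c{s}{\i}k--Lei]\label{main}
With $E$, $p$ and $K$ as above, suppose that the two $\Lambda$-modules $\Sel^\pm(E/K_\infty)^\vee$ are torsion, with Iwasawa invariants $\lambda_\pm$ and $\mu_\pm$.
\begin{enumerate}[label=(\roman*)]
\item The quantity $r_\infty=\sup_n\rank_\ZZ E(K_n)$ is finite.
\item If $\Sha(E/K_n)[p^\infty]$ has finite order $p^{e_n}$ for every $n$, then for all large $n$
\[
e_n-e_{n-1}=
\begin{cases}
2s_{n-1}+\lambda_-+\phi(p^n)\mu_--r_\infty&\text{for $n$ odd,}\\
2s_{n-1}+\lambda_++\phi(p^n)\mu_+-r_\infty&\text{for $n$ even.}
\end{cases}
\]
\end{enumerate}
\end{thmx}

The proof runs as follows. The dual Selmer groups $\cX_n$ of the layers are quotients $\cX/J_n$ of a single $\Lambda$-module $\cX$. On passing from $J_{n-1}$ to $J_n$, one signed local contribution is unchanged, and everything else is multiplied by the $p^n$-th cyclotomic polynomial $\Phi_n$. Let $W$ be the quotient of $J_{n-1}$ by the unchanged part. Then
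\[
\ker(\cX_n\to\cX_{n-1})=W/\Phi_nW,
\]
and two short exact sequences give the characteristic ideal of $W$. We need no Coleman maps, global Iwasawa cohomology, Poitou--Tate sequences, fine Selmer groups, Kobayashi ranks or special matrices.

\begin{remark}
The global argument is modelled on Iwasawa's proof of the class number formula \cite[\S13.3]{Was97}. Presenting $\cX_n$ as a quotient of a Selmer module of positive rank by the image of the local points is an idea found in \cite{Pol05,IP06}, where growth formulas are deduced from it in the case of trivial Iwasawa invariants.

The local result that we need, Theorem~\ref{thm:local}, is a form of Rubin's conjecture, so its statement is not new. The proof in \cite{BKO21} uses the $p$-indivisibility of Hecke $L$-values and formal CM points. Burungale, Kobayashi, Nakamura and Ota \cite{BKNO25} observed that the two signed submodules are the two isotropic lines of a symmetric Tate pairing, and we take this idea from them. Their general theorem, which draws on the $p$-adic local Langlands correspondence, uses epsilon constants to decide which line carries the local points. We decide this by computing a formal trace modulo the square of the maximal ideal, in the manner of Hazewinkel \cite{Haz74}.
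\end{remark}

\subsection{Organization}
Section~\ref{sec:local} proves the signed decomposition and defines the Selmer groups. A reader who accepts Rubin's conjecture needs from it only the notation, the definitions and the statement of Theorem~\ref{thm:local}. Section~\ref{sec:length} recalls a length formula for $\Lambda$-modules. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. The results quoted without proof are standard facts on elliptic curves, Lubin--Tate groups, local fields and $\Lambda$-modules, together with Tate's local duality and Euler characteristic formulas \cite[Chapter I]{Mil06}.

\subsection{Outlook}
The two signs are treated independently: Theorem~\ref{thm:step} describes the layers of one parity as soon as the Selmer group of that sign is cotorsion. It therefore also applies when the other signed Selmer group has positive corank, as happens for curves with complex multiplication by $K$ (compare \cite{Mul25}). We do not treat the layers of the other parity in that case. Nor do we treat $a_p(E)\neq0$, for which the Lubin--Tate structure used below is not available.

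\section{Plus and minus objects}\label{sec:local}

Put $\omega_n=(1+X)^{p^n}-1$, $\Phi_0=X$, and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\ge1$. Let $\sgn(m)=+$ if $m$ is positive and even, and $\sgn(m)=-$ if $m$ is odd or zero. Define
\[
\theta_n^\pm=\prod_{\substack{0\le m\le n\\ \sgn(m)=\pm}}\Phi_m,\qquad\text{so that}\quad\theta_n^+\theta_n^-=\omega_n .
\]
Adding up degrees gives, for $n\geq1$,
\begin{equation}\label{eq:degree}
\deg\theta_n^+=s_{n-1}\ \text{ if $n$ is odd},\qquad \deg\theta_n^-=s_{n-1}\ \text{ if $n$ is even}.
\end{equation}
Duals carry the contragredient action of $\Gamma$. The involution $\gamma\mapsto\gamma^{-1}$ preserves each ideal $(\Phi_m)$, so it will not appear in the formulas.

\subsection{Local points and their traces}
Since $p$ does not divide the class number, $p\cO_K$ is totally ramified in $K_\infty$. Let $k_n$ be the completion of $K_n$ above $p$, let $\fm_n$ be the maximal ideal of its valuation ring, and put $k_\infty=\bigcup k_n$. The field $k=k_0$ is the unramified quadratic extension of $\Qp$. We denote its ring of integers by $\cO$ and its nontrivial automorphism by $a\mapsto\bar a$. A complex conjugation gives an involution $\tau\in\Gal(K_\infty/\QQ)=\Gal(k_\infty/\Qp)$ which is nontrivial on $k$ and satisfies $\tau\gamma\tau=\gamma^{-1}$.

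Write $A=E[p^\infty]$, let $T$ be the Tate module, and let $\hatE$ be the formal group of $E$ over $\Zp$. Put $P_n=\hatE(\fm_n)$. By supersingularity, $A=\hatE[p^\infty]$ and $P_n$ has index prime to $p$ in $E(k_n)$. As $a_p(E)=0$, the square of Frobenius on the reduced curve is $-p$, so
\begin{equation}\label{eq:LT}
[-p](Z)\equiv Z^{p^2}\pmod p .
\end{equation}
Thus $\hatE$ is a Lubin--Tate group over $\cO$ \cite{LT65}: for each $a\in\cO$ it has a unique endomorphism $[a]\in\cO[[Z]]$ with linear term $aZ$. Hence $\cO$ acts on $P_n$, and $T$ is free of rank one over $\cO$. By uniqueness, $\tau$ conjugates $[a]$ to $[\bar a]$. We put $R=\cO[[\Gamma]]$ and $R_n=R/\omega_nR=\cO[G_n]$.

The group $P_0\simeq p\cO$ is torsion-free and $\Gamma$ is pro-$p$. Therefore
\begin{equation}\label{eq:notorsion}
H^0(k_\infty,A)=0,
\end{equation}
and the logarithm is injective on every $P_n$.

\begin{definition}
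Let $P_n^\pm=\{x\in P_n:\theta_n^\pm x=0\}$.
\end{definition}

By Fourier inversion, $x\in P_n^\pm$ if and only if $\sum_{\sigma\in G_n}\chi^{-1}(\sigma)\log_{\hatE}(x)^\sigma=0$ for every character $\chi$ of $G_n$ whose order is $p^m$ with $\sgn(m)=\mp$. So $P_n^\pm$ is the group $\hatE^\pm(\fm_n)$ of \cite{IL24}. Note that $P_n^\pm\subseteq P_{n+1}^\pm$, and that $P_n$ and $P_n^\pm$ are stable under $R_n$ and $\tau$.

\begin{lemma}\label{lem:trace}
For $n\ge1$, the trace $\Tr:P_n\to P_{n-1}$ of the formal group has image in $\hatE(\fm_{n-1}^2)$ if and only if $n\ge2$.
\end{lemma}

\begin{proof}
We first consider the field trace $\tr:k_n\to k_{n-1}$. For $i\geq1$, the reciprocity map sends $1+p^i\cO=(1+p\cO)^{p^{i-1}}$ onto $\Gamma_{i-1}$. Hence the upper ramification breaks of $k_n/k$ are $1,\dots,n$ \cite[XV, \S2]{Ser79}. The break of $k_n/k_{n-1}$ is the last lower break of $k_n/k$, namely $t=1+p+\dots+p^{n-1}$. By \cite[V, \S3, Lemma 4]{Ser79},
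\[
\tr(\fm_n^j)=\fm_{n-1}^{\lfloor((t+1)(p-1)+j)/p\rfloor}.
\]
Thus $\tr(\fm_n^2)\subseteq\fm_{n-1}^2$ always, while $\tr(\fm_n)\subseteq\fm_{n-1}^2$ exactly when $t\ge2$, that is, when $n\geq2$. It now suffices to show that $\Tr(x)\equiv\tr(x)\pmod{\fm_{n-1}^2}$ for $x\in\fm_n$.

The formal sum of $p$ variables is symmetric. It is therefore a power series over $\Zp$ in their elementary symmetric functions $u_1,\dots,u_p$:
\[
Z_1+_{\hatE}\dots+_{\hatE}Z_p=u_1+c_2u_2+\dots+c_pu_p+(\text{terms of degree $\ge2$ in the $u_i$}).
\]
Setting all $Z_i=Z$ gives $[p](Z)\equiv c_pZ^p\pmod{(p,Z^{2p})}$, so $p\mid c_p$ by \eqref{eq:LT}. Now substitute the conjugates of $x$ over $k_{n-1}$. Every $u_i$ then lies in $\fm_{n-1}$, so $c_pu_p$ and the terms of higher degree lie in $\fm_{n-1}^2$. For $1<i<p$, the group $\Gal(k_n/k_{n-1})$ permutes the monomials of $u_i$ freely, so $u_i\in\tr(\fm_n^2)\subseteq\fm_{n-1}^2$. The remaining term is $u_1=\tr(x)$.
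\end{proof}

\subsection{Local Tate pairing}
Let $H_n=H^1(k_n,T)$, which contains $P_n$ through the Kummer map, and let $H=\varprojlim H_n$ under corestriction. By \eqref{eq:notorsion}, local duality and the local Euler characteristic formula, $H_n$ is $\Zp$-free of rank $4p^n$ and $H^1(k_n,A)=H_n\otimes\Qp/\Zp$. Moreover, the Weil pairing induces a perfect symmetric pairing
\[
\langle\ ,\ \rangle_n:H_n\times H_n\longrightarrow\Zp,
\]
invariant under $\Gal(k_n/\Qp)$, for which $P_n$ is its own orthogonal complement. An element $a\in\cO$ has trace $a+\bar a$ on the rank two module $T$. Its adjoint for the alternating Weil pairing, and hence for $\langle\ ,\ \rangle_n$, is therefore $\bar a$.

These pairings identify $H$ with $H^1(k_\infty,A)^\vee$. Inflation--restriction and \eqref{eq:notorsion} give $H^1(k_n,A)=H^1(k_\infty,A)^{\Gamma_n}$, so $H/\omega_nH=H_n$. As $H_0\simeq\cO^2$, Nakayama's lemma provides a surjection $R^2\to H$. By comparison of ranks it is bijective modulo every $\omega_n$. Hence $H$ is free of rank two over $R$.

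\begin{lemma}\label{lem:form}
There is a symmetric $R$-bilinear form $B:H\times H\to R$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item A $\tau$-stable $R_n$-submodule of $H_n$ has the same orthogonal complement for $B\bmod\omega_n$ as for $\langle\ ,\ \rangle_n$.
\item $H$ has an $R$-basis $z_+,z_-$ with $B(z_+,z_+)=B(z_-,z_-)=0$ and $B(z_+,z_-)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta\in\cO^\times$ with $\bar\delta=-\delta$, and let $D_n=G_n\cup\delta G_n\subset R_n^\times$. Both $D_n$ and $D_n^{-1}$ are $\Zp$-bases of $R_n$. For $x,y\in H_n$, put
\[
B_n(x,y)=\sum_{g\in D_n}\langle gx,\tau y\rangle_n\,g^{-1}\in R_n .
\]
The adjoint of $g\in D_n$ is $\tau g\tau$, so $\langle gx,\tau y\rangle_n=\langle x,\tau gy\rangle_n=\langle gy,\tau x\rangle_n$. Thus $B_n$ is symmetric. Multiplication by an element of $D_n$ permutes $D_n$ up to factors $\delta^2\in\Zp^\times$, and such factors do not change the summands. Thus $B_n$ is $R_n$-bilinear. Restriction and corestriction are adjoint, so the $B_n$ are compatible as $n$ varies. Let $B$ be their limit. Since $B_n(x,y)=0$ exactly when $\langle x,\tau gy\rangle_n=0$ for all $g\in D_n$, we obtain (i).

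The coefficient of $1$ in $B_0(x,y)$ is the perfect pairing $\langle x,\tau y\rangle_0$. Hence $B$ is nondegenerate modulo $(p,X)$. The submodule $P_0$ is an $\cO$-direct summand of rank one of $H_0$, and is isotropic for $B_0$ by (i). So $H$ has a basis $x,y$ with $B(x,x)\in XR$, and then $B(x,y)\in R^\times$. As $p$ is odd, Hensel's lemma gives $a\in(p,X)$ such that $z_-=x+ay$ is isotropic. Rescale $y$ so that $B(z_-,y)=1$, and take $z_+=y-\frac12B(y,y)z_-$.
\end{proof}

\subsection{The signed decomposition}
Let $L_n$ and $L_n^\pm$ be the images of $P_n\otimes\Qp/\Zp$ and $P_n^\pm\otimes\Qp/\Zp$ in $H^1(k_n,A)\subseteq H^1(k_\infty,A)$. Put $L^\pm=\bigcup_nL_n^\pm$.

\begin{theorem}\label{thm:local}
There is a decomposition $H=H^+\oplus H^-$ into free $\Lambda$-modules of rank two such that:
\begin{enumerate}[label=(\roman*)]
\item the annihilator of $L_n$ in $H$ is $\theta_n^-H^+\oplus\theta_n^+H^-$;
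\item the annihilator of $L^\pm$ in $H$ is $H^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_\pm$ be as in Lemma~\ref{lem:form}. Since $k/\Qp$ is unramified, $F_m=k[X]/(\Phi_m)$ is a field, and
\[
H_n\otimes\Qp=\bigoplus_{m=0}^n\,(F_mz_+\oplus F_mz_-).
\]
The logarithm and the normal basis theorem give $P_n\otimes\Qp\simeq k_n\simeq\bigoplus_{m\le n}F_m$. So $P_n\otimes\Qp$ meets the $m$-th summand in a line, which is isotropic by Lemma~\ref{lem:form}(i). The quadratic form sends $az_++bz_-$ to $2ab$, so this line is $F_mz_{\varepsilon(m)}$ for some sign $\varepsilon(m)$. The sign does not depend on $n\ge m$, because corestriction maps $P_n$ into $P_m$ and is the identity on the $m$-th summand. We name the basis so that $\varepsilon(0)=-$.

Let $\eta_n^\pm$ be the product of the $\Phi_m$ with $0\le m\le n$ and $\varepsilon(m)=\pm$. Then
\begin{equation}\label{eq:points}
P_n=\eta_n^-R_nz_+\oplus\eta_n^+R_nz_-,
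\end{equation}
because both sides have the same $\Qp$-span and the quotient of $H_n$ by either is $\Zp$-free.

We claim that $\varepsilon=\sgn$. If $\varepsilon(1)=+$, then $P_1=XR_1z_+\oplus\Phi_1R_1z_-$. Reducing modulo $X$ gives $\Tr P_1=pP_0\subseteq\hatE(\fm_0^2)$, contrary to Lemma~\ref{lem:trace}. So $\varepsilon(1)=-$.

Next suppose that $\varepsilon(n)=\varepsilon(n-1)=\bullet$ for some $n\ge2$, and let $\circ$ be the other sign. Then $\eta_n^\circ=\eta_{n-1}^\circ=\eta_{n-2}^\circ$. By the first equality, the $z_\bullet$-summand of $P_{n-1}$ in \eqref{eq:points} is the trace of the $z_\bullet$-summand of $P_n$. The $z_\circ$-summand of $P_{n-1}$ is killed by $\eta_{n-1}^\circ=\eta_{n-2}^\circ$, hence by $\omega_{n-2}$, so it lies in $P_{n-2}$. Lemma~\ref{lem:trace} and the inclusion $\fm_{n-2}\subseteq\fm_{n-1}^p$ now give
\[
\hatE(\fm_{n-1})=\Tr P_n+P_{n-2}\subseteq\hatE(\fm_{n-1}^2),
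\]
which is absurd. The signs therefore alternate from $n=1$ on. This proves the claim, and so $\eta_n^\pm=\theta_n^\pm$.

Put $H^\pm=Rz_\pm$. The annihilator of $L_n$ is the preimage in $H$ of the orthogonal complement of $P_n$, which is $P_n$ itself. Thus (i) follows from \eqref{eq:points}. The same formula shows that $P_n^\pm=\theta_n^\mp R_nz_\pm$. By Lemma~\ref{lem:form}, the annihilator of $L_n^\pm$ is then $H^\pm\oplus\theta_n^\pm H^\mp$. Since $\theta_n^\pm\to0$ in $\Lambda$, intersecting over $n$ gives (ii).
\end{proof}

\subsection{Signed Selmer groups}
Let $S_n\subseteq H^1(K_n,A)$ be the group of classes that are locally trivial at every place not above $p$. At such places the Kummer and Bloch--Kato subgroups for $A$ vanish. Hence the usual $p^\infty$-Selmer group $\Sel(E/K_n)$ consists of the classes in $S_n$ whose localization at $p$ lies in $L_n$.

\begin{definition}\label{def:selmer}
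The group $\Sel^\pm(E/K_n)\subseteq\Sel(E/K_n)$ consists of the classes in $S_n$ whose localization at $p$ lies in $L_n^\pm$. Its direct limit over $n$ is $\Sel^\pm(E/K_\infty)$. We write
\[
\cX_n=\Sel(E/K_n)^\vee,\qquad\cX^\pm=\Sel^\pm(E/K_\infty)^\vee .
\]
\end{definition}

\section{A length formula}\label{sec:length}

For $n\ge1$, let $\ord_n(f)$ be the normalized valuation of the image of $f\in\Lambda$ in the discrete valuation ring $\Lambda/(\Phi_n)$. This ring has uniformizer $X$ and residue field $\mathbb{F}_p$. We have $\ord_n(p)=\phi(p^n)$, and $\ord_n(f)=\deg f$ for a distinguished polynomial $f$ of degree less than $\phi(p^n)$. Consequently,
\begin{equation}\label{eq:ord}
\begin{aligned}
\ord_n(f)&=\deg f&&\text{if $f$ is a product of polynomials $\Phi_m$ with $m<n$,}\\
\ord_n(f)&=\lambda(f)+\phi(p^n)\mu(f)&&\text{if $f\neq0$ is fixed and $n$ is large.}
\end{aligned}
\end{equation}
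Lengths are taken over $\Zp$. The following lemma is standard.

\begin{lemma}\label{lem:length}
Let $W$ be a finitely generated torsion $\Lambda$-module with no nonzero finite submodule. If its characteristic ideal $(g)$ is prime to $\Phi_n$, then $W/\Phi_nW$ has finite length $\ord_n(g)$.
\end{lemma}

\begin{proof}
For finitely generated torsion modules $M$ with characteristic ideal prime to $\Phi_n$, both $M/\Phi_nM$ and $M[\Phi_n]$ are finite. The difference of their lengths is additive in exact sequences and vanishes for finite $M$. It equals $\ord_n(f)$ for $M=\Lambda/(f)$. By the structure theorem, it equals $\ord_n(g)$ for $M=W$. Finally, $W[\Phi_n]$ is finite, hence zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Relaxed Selmer groups}
Let $\Sigma$ consist of $p$, $\infty$ and the primes of bad reduction of $E$. For $n\le\infty$, let $G_\Sigma(K_n)$ be the Galois group of the maximal extension of $K_n$ unramified outside $\Sigma$. At a finite place outside $\Sigma$ the unramified cohomology of $A$ vanishes, so for finite $n$
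\begin{equation}\label{eq:Sn}
S_n=\ker\Big(H^1(G_\Sigma(K_n),A)\longrightarrow\bigoplus_{v\mid\Sigma,\ v\nmid p\infty}H^1(K_{n,v},A)\Big).
\end{equation}
By \eqref{eq:notorsion}, restriction gives an identification
\begin{equation}\label{eq:infres}
H^1(G_\Sigma(K_n),A)=H^1(G_\Sigma(K_\infty),A)^{\Gamma_n}.
\end{equation}
Put $S_\infty=\bigcup S_n$ and $\cX=S_\infty^\vee$. By \eqref{eq:infres} and Nakayama's lemma, $\cX$ is finitely generated over $\Lambda$. Let $N_n\subseteq\cX$ be the annihilator of $S_n$. Localization at $p$ dualizes to a map $H\to\cX$, and we write $U^\pm$ for the image of $H^\pm$.

Inside $S_\infty$, the group $\Sel^\pm(E/K_\infty)$ is the preimage of $L^\pm$, and $\Sel(E/K_n)$ is the intersection of $S_n$ with the preimage of $L_n$. Taking annihilators and applying Theorem~\ref{thm:local}, we get
\begin{equation}\label{eq:presentation}
\cX^\pm=\cX/U^\pm,\qquad\cX_n=\cX/J_n,\quad\text{where }J_n=N_n+\theta_n^-U^++\theta_n^+U^- .
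\end{equation}

\begin{lemma}\label{lem:free}
Let $\bullet\in\{+,-\}$. If $\cX^\bullet$ is $\Lambda$-torsion, then $U^\bullet\simeq\Lambda^2$.
\end{lemma}

\begin{proof}
The field $K_n$ is totally complex of degree $2p^n$. By the global Euler characteristic formula, $H^1(G_\Sigma(K_n),A)$ has $\Zp$-corank at least $2p^n$. The same holds for $S_n$, because the local groups in \eqref{eq:Sn} are finite. Since $S_n^\vee$ is a quotient of $\cX/\omega_n\cX$ for every $n$, we get $\rank_\Lambda\cX\ge2$. If $\cX/U^\bullet$ is torsion, then $U^\bullet$ has rank at least two, so the surjection $\Lambda^2\simeq H^\bullet\to U^\bullet$ is injective.
\end{proof}

\begin{lemma}\label{lem:descent}
For all large $n$, we have $N_n=\Phi_nN_{n-1}$.
\end{lemma}

\begin{proof}
By duality, we must show that a class $c\in S_\infty$ lies in $S_n$ if and only if $\Phi_nc\in S_{n-1}$. Under \eqref{eq:infres}, corestriction from $K_n$ to $K_{n-1}$ is multiplication by $\Phi_n$. It maps $S_n$ into $S_{n-1}$, which gives one implication.

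Conversely, suppose that $\Phi_nc\in S_{n-1}$. Then $\omega_nc=0$, so $c\in H^1(G_\Sigma(K_n),A)$. Let $w\nmid p\infty$ be a place of $K_\infty$ above $\Sigma$, and let $c_w\in H^1(K_{n,w},A)$ be the localization of $c$. We need $c_w=0$. Since $c\in S_\infty$, the class $c_w$ vanishes over $K_{\infty,w}$. If the decomposition group of $w$ in $\Gamma$ is trivial, we are done.

Only finitely many $w$ remain, and for these we put $A_w=H^0(K_{\infty,w},A)$. Take $n$ so large that, for each of them, the decomposition group contains $\Gamma_{n-1}$ and $\omega_nA_w=\omega_{n-1}A_w$. This holds for all large $n$ because $A_w$ is an artinian $\Zp$-module. Then $c_w$ lies in $H^1(\Gamma_n,A_w)$, and the corestriction
\[
H^1(\Gamma_n,A_w)=A_w/\omega_nA_w\longrightarrow A_w/\omega_{n-1}A_w=H^1(\Gamma_{n-1},A_w)
\]
is the natural projection, which is bijective. It sends $c_w$ to the localization of $\Phi_nc\in S_{n-1}$, which is zero. Hence $c_w=0$.
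\end{proof}

\subsection{Comparing consecutive layers}

\begin{theorem}\label{thm:step}
Let $\bullet\in\{+,-\}$, and suppose that $\cX^\bullet$ is $\Lambda$-torsion, with invariants $\lambda_\bullet$ and $\mu_\bullet$. For all large $n$ with $\sgn(n)=\bullet$, the kernel of the surjection $\cX_n\to\cX_{n-1}$ is finite, of length
\[
2s_{n-1}+\lambda_\bullet+\phi(p^n)\mu_\bullet-\rank_{\Zp}\cX_{n-1}.
\]
\end{theorem}

\begin{proof}
Let $\circ$ be the other sign, and put $\theta=\theta_n^\circ=\theta_{n-1}^\circ$. We have $\theta_n^\bullet=\Phi_n\theta_{n-1}^\bullet$. So \eqref{eq:presentation} and Lemma~\ref{lem:descent} give
\[
J_n=\Phi_nJ_{n-1}+\theta U^\bullet .
\]
Setting $W=J_{n-1}/\theta U^\bullet$, we obtain
\[
\ker(\cX_n\to\cX_{n-1})=J_{n-1}/J_n=W/\Phi_nW .
\]
By \eqref{eq:presentation} and Lemma~\ref{lem:free}, there are exact sequences
\begin{gather}
0\longrightarrow W\longrightarrow\cX/\theta U^\bullet\longrightarrow\cX_{n-1}\longrightarrow0,\notag\\
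0\longrightarrow(\Lambda/\theta\Lambda)^2\longrightarrow\cX/\theta U^\bullet\longrightarrow\cX^\bullet\longrightarrow0.\label{eq:second}
\end{gather}
Thus $W$ is torsion with characteristic polynomial $\theta^2f/h$, where $f$ and $h$ are the characteristic polynomials of $\cX^\bullet$ and $\cX_{n-1}$. Since $f$ does not depend on $n$, this is prime to $\Phi_n$ for large $n$.

We check that $W$ has no nonzero finite submodule when $n$ is large. Let $C$ be the maximal finite submodule of $\cX^\bullet$. The image of $J_{n-1}$ in $\cX^\bullet$ annihilates $\Sel^\bullet(E/K_{n-1})$, and these groups exhaust $\Sel^\bullet(E/K_\infty)$. The images therefore form a decreasing sequence with intersection zero, so for large $n$ they meet $C$ trivially. For such $n$, a finite submodule of $W$ maps to zero in $\cX^\bullet$. By \eqref{eq:second} it lies in the $\Zp$-free module $(\Lambda/\theta\Lambda)^2$, so it is zero.

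Lemma~\ref{lem:length} now gives
\[
\length(W/\Phi_nW)=2\ord_n(\theta)+\ord_n(f)-\ord_n(h).
\]
The module $\cX_{n-1}$ is killed by $\omega_{n-1}$. Hence $h$ is a product of polynomials $\Phi_m$ with $m<n$, and its degree is $\rank_{\Zp}\cX_{n-1}$. The theorem follows from \eqref{eq:ord} and \eqref{eq:degree}.
\end{proof}

\subsection{Final steps of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{thm:step} applies to both signs. So for all large $n$, the surjection $\cX_n\to\cX_{n-1}$ has finite kernel, and $\rank_{\Zp}\cX_n$ is eventually constant. The exact sequence
\[
0\longrightarrow\Sha(E/K_n)[p^\infty]^\vee\longrightarrow\cX_n\longrightarrow\operatorname{Hom}(E(K_n),\Zp)\longrightarrow0
\]
shows that $\rank_\ZZ E(K_n)\le\rank_{\Zp}\cX_n$. This proves (i).

Under the hypothesis of (ii), the same sequence shows that the $\Zp$-torsion submodule of $\cX_n$ has length $e_n$, and that $\rank_{\Zp}\cX_{n-1}=r_\infty$ for large $n$. A surjection with finite kernel restricts to a surjection of torsion submodules with the same kernel. Therefore
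\[
e_n-e_{n-1}=\length\ker(\cX_n\to\cX_{n-1})
\]
for large $n$, and Theorem~\ref{thm:step} gives (ii).
\end{proof}

\begin{remark}
The torsion submodule of $\cX_n$ is always dual to the quotient of $\Sha(E/K_n)[p^\infty]$ by its maximal divisible subgroup. So (ii) holds with no finiteness hypothesis if $p^{e_n}$ denotes the order of this quotient and $r_\infty$ is replaced by the eventual $\Zp$-corank of $\Sel(E/K_n)$.
\end{remark}

\begin{thebibliography}{BKNO25}

\bibitem[BKNO25]{BKNO25} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.

\bibitem[BKO21]{BKO21} A.~Burungale, S.~Kobayashi and K.~Ota, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes}, Ann. of Math. (2) \textbf{194} (2021), 943--966.

\bibitem[FL26]{FL26} B.~Forr\'as and A.~Lei, \emph{Iwasawa theory of CM elliptic curves at potentially supersingular primes}, arXiv:2609.13063.

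\bibitem[Gre99]{Gre99} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, in Arithmetic theory of elliptic curves, Lecture Notes in Math. \textbf{1716}, Springer, 1999, 51--144.

\bibitem[Haz74]{Haz74} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups I: the cyclotomic $\Gamma$-extension}, J. Algebra \textbf{32} (1974), 89--108.

\bibitem[IL24]{IL24} E.~I\c{s}{\i}k and A.~Lei, \emph{The growth of Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic $\Zp$-extensions at inert primes}, arXiv:2409.02202.

\bibitem[IL25]{IL25} E.~I\c{s}{\i}k and A.~Lei, \emph{On the growth of Tate--Shafarevich groups of $p$-supersingular abelian varieties of $\mathrm{GL}_2$-type over $\Zp$-extensions of number fields}, arXiv:2510.11511.

\bibitem[IP06]{IP06} A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Zp$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006), 71--103.

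\bibitem[KM26]{KM26} D.~Kundu and K.~M\"uller, \emph{Growth of the Tate--Shafarevich group in split prime $\Zp$-extensions}, arXiv:2612.31141.

\bibitem[Kob03]{Kob03} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[Kur02]{Kur02} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

\bibitem[LLM23]{LLM23} A.~Lei, M.~F.~Lim and K.~M\"uller, \emph{Asymptotic formula for Tate--Shafarevich groups of $p$-supersingular elliptic curves over anticyclotomic extensions}, arXiv:2203.14164.

\bibitem[LT65]{LT65} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. (2) \textbf{81} (1965), 380--387.

\bibitem[Maz72]{Maz72} B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

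\bibitem[Mil06]{Mil06} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[M\"ul25]{Mul25} K.~M\"uller, \emph{An asymptotic formula for Tate--Shafarevich groups of CM elliptic curves at supersingular primes}, arXiv:2504.05734.

\bibitem[Pol05]{Pol05} R.~Pollack, \emph{An algebraic version of a theorem of Kurihara}, J. Number Theory \textbf{110} (2005), 164--177.

\bibitem[Rub87]{Rub87} K.~Rubin, \emph{Local units, elliptic units, Heegner points and elliptic curves}, Invent. Math. \textbf{88} (1987), 405--422.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[Was97]{Was97} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Math. \textbf{83}, Springer, 1997.

\bibitem[YZ24]{YZ24} X.~Yan and X.~Zhu, \emph{Rubin's conjecture on local units in the anticyclotomic tower at inert primes: $p=3$ case}, preprint, 2024.

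\end{thebibliography}

\end{document}
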